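\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kG}{\mathcal{G}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\def\eps{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[Strong approximation of the true self-avoiding walk]{Strong approximation of the true self-avoiding walk by the true self-repelling motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an almost sure invariance principle for the true self-avoiding walk with bond repulsion on $\Z$. We build the walk and the true self-repelling motion of T\'oth and Werner on one probability space so that, up to time $n$, their paths differ by at most $n^{11/18+o(1)}$ and their local times by at most $n^{11/36+o(1)}$. The natural scales are $n^{2/3}$ and $n^{1/3}$, and only convergence in law was known. We deduce a polynomial speed of convergence in the functional limit theorem, and the law of the iterated logarithm for the walk. The proof starts with a simultaneous coupling of all the Ray--Knight curves of the two processes. We then compare the inverse local times, and finally the paths.
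\end{abstract}

\maketitle

\section{Introduction}
\subsection{General overview}
The convergence of a random walk to a continuous process can be established at two levels of precision. At the first level one compares laws, as in Donsker's theorem. At the second one compares trajectories. Strassen \cite{St}, and then Koml\'os, Major and Tusn\'ady \cite{KMT}, coupled a sum of independent variables with a Brownian motion so that their distance is negligible with respect to both. Such a strong approximation gives a speed of convergence, and it transfers the almost sure laws of the limit to the walk. For walks which interact with their own past the first level is already difficult (see the survey \cite{Pem}), and much less is known about the second. Laws of the iterated logarithm were recently proved for some diffusive models \cite{HSW,Ka}. When the limit is not diffusive, the usual embedding of a martingale into Brownian motion gives no direct access to it.

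The basic non-diffusive example is the true self-avoiding walk, which is pushed away from the places it has often visited. It was introduced by Amit, Parisi and Peliti \cite{APP}, who predicted displacements of order $n^{2/3}$ in dimension one. T\'oth \cite{T} confirmed this scale for the version with bond repulsion, by means of a Ray--Knight theorem. T\'oth and Werner \cite{TW} then constructed the candidate limit, the true self-repelling motion, and Newman and Ravishankar \cite{NR} proved convergence for a related lattice-filling model. The convergence in law of T\'oth's walk itself was obtained only recently, by Kosygina and Peterson \cite{KP}. It was extended to the whole local time profile by Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{KMMP}. These proofs rest on compactness and give no rate. Dumaz \cite{Du} found the law of the iterated logarithm for the limit process, but convergence in law cannot carry it over to the walk. To our knowledge neither a rate nor such a law was known for the walk.

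\vspace{0.2cm}
We prove here a strong approximation theorem for this walk, which answers both questions. The models are as follows. Fix a nondecreasing and nonconstant function $p:\Z\to(0,1)$ with $p(k)+p(-k)=1$. The walk $X$ starts from $0$ and moves to nearest neighbours. If $L^X_n(x)$ is the number of crossings of the edge $\{x,x+1\}$ during its first $n$ steps, then
$$\pp[X_{n+1}=X_n+1\mid X_0,\dots,X_n]=p\big(L^X_n(X_n-1)-L^X_n(X_n)\big).$$
T\'oth's walk corresponds to $p(k)=1/(1+e^{-\beta k})$, with $\beta>0$. Define a probability measure $\rho$ on $\Z$ and a number $\sigma>0$ by
$$\frac{\rho(k)}{\rho(k-1)}=\frac{p(1-2k)}{p(2k-1)},\qquad \sigma^2:=4\sum_{k\in\Z}k^2\rho(k).$$
The measure $\rho$ is symmetric and has exponential tails. For T\'oth's walk it is proportional to $e^{-\beta k^2}$. On the continuous side, let $\mathfrak X$ be the true self-repelling motion with zero initial local time \cite{TW}. Set $Y_t:=\mathfrak X(t/\sigma)$, and let $L^Y_t$ be the density of the occupation measure of $Y$ on $[0,t]$.

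\vspace{0.2cm}
Both processes are encoded by a family of coalescing curves, namely their local time profiles at inverse local times. The passage from these curves to inverse local times, and then to paths, was used for convergence in law in \cite{T,RS,KP,KMMP}. To make it quantitative we have to face the instability of coalescence: two curves which nearly meet in one model may meet in the other. We do not try to match these events. We use instead that identifying two curves at distance $R$ costs only about $R$ in mean, whatever happens afterwards. We arrange the identifications so that each curve undergoes only logarithmically many of them.

\subsection{Description of the results}
Extend $X_t$ and $L^X_t(x)$ to real $t$ by linear interpolation, and set $L^X_t(x):=L^X_t(\fl x)$ for real $x$. For $W\in\{X,Y\}$, $x,y\in\R$ and $h\ge0$, let
$$T^W(x,h):=\inf\{t\ge0 : L^W_t(x)>h\},\qquad \Lambda^W_{x,y}(h):=L^W_{T^W(x,h)}(y).$$
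All these times are almost surely finite. Throughout, $C$ and $c$ are positive constants which depend only on $p$ and may change from line to line. The statements below refer to one single coupling of $X$ and $Y$, constructed in Subsection \ref{secend}.

\vspace{0.2cm}
\noindent We first compare the Ray--Knight curves.
\begin{theo}\label{theoRK}
Let $N\ge2$, $0\le h\le N$ and $|y|\le N^2$. For every $x$ in the closed interval with endpoints $0$ and $y$,
$$\E\big|\Lambda^X_{x,y}(h)-\Lambda^Y_{x,y}(h)\big|\le C\sqrt N\log^3N.$$
\end{theo}

\noindent The curves are of size $N$ here, so we gain half of the exponent. The next statement compares the inverse local times. Its left-hand side is trivially at most $2n^2$.
\begin{cor}\label{corT}
For all $n\ge2$,
$$\E\int_\R\int_0^\infty\big|T^X(x,h)\wedge n-T^Y(x,h)\wedge n\big|\,dh\,dx\le Cn^{11/6}\log^{14}n.$$
\end{cor}

\noindent Our main result concerns the full processes.
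\begin{theo}\label{theomain}
Let $n\ge2$ and $1\le\lambda\le n^{1/40}$. With probability at least $1-C\lambda^{-6}$,
$$\sup_{t\le n}|X_t-Y_t|\le C\lambda^2n^{11/18}\log^7n$$
and
$$\sup_{t\le n}\,\sup_{x\in\R}|L^X_t(x)-L^Y_t(x)|\le C\lambda n^{11/36}\log^7n.$$
Almost surely, the first supremum is $O(n^{11/18}\log^9n)$ and the second one is $O(n^{11/36}\log^8n)$ as $n\to\infty$.
\end{theo}

\noindent Taking $\lambda=n^{1/144}$ and using the scaling property of $Y$, we get at once a speed of convergence.
\begin{cor}\label{corrate}
The Prokhorov distance between the laws of $(n^{-2/3}X_{nt})_{t\le1}$ and $(Y_t)_{t\le1}$, on $C[0,1]$ with the uniform norm, is at most $Cn^{-1/24}\log^7n$.
\end{cor}

\noindent Let $a_1'$ be the first zero of the derivative of the Airy function.
\begin{cor}\label{corLIL}
Almost surely,
$$\limsup_{n\to\infty}\frac{X_n}{n^{2/3}(\log\log n)^{1/3}}=\frac{3}{|a_1'|\,(2\sigma^2)^{1/3}}.$$
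\end{cor}

\noindent The closest predecessor of Theorem \ref{theoRK} that we know is due to Khanin and Li \cite{KL}. They proved a power-law rate for the convergence of iterated random monotone maps to the time-one map of coalescing Brownian motions. We do not use their result: we need an absorbing boundary, and one coupling which serves all starting points and all scales.

\vspace{0.2cm}
\noindent Theorem \ref{theoRK} is proved in Section \ref{secRK} and Corollary \ref{corT} in Section \ref{secT}. Sections \ref{secmain} and \ref{secLIL} contain the proofs of Theorem \ref{theomain} and Corollary \ref{corLIL}.

\section{Proof of Theorem \ref{theoRK}}\label{secRK}

\subsection{Known facts on the continuous model}
We use the following results of \cite{TW}; see \cite[Section 2.1]{KP} for a summary in the present conventions.
\begin{enumerate}
\item[(Y1)] The process $Y$ is continuous, starts from $0$ and has the same law as $-Y$. For $a>0$, $(Y_{at})_{t\ge0}$ has the same law as $(a^{2/3}Y_t)_{t\ge0}$. The field $L^Y_t(x)$ is jointly continuous, nondecreasing in $t$ and compactly supported in $x$.
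\item[(Y2)] For finitely many points $(x_i,h_i)$, the curves $(\Lambda^Y_{x_i,y}(h_i),\,y\ge x_i)$ are Brownian motions of variance $\sigma^2$ started from $h_i$. They are reflected at $0$ while $y<0$ and absorbed at $0$ when $y\ge0$. They are independent until they meet, and then coalesce.
\end{enumerate}

For both $W=X$ and $W=Y$, continuity in $t$ gives
\begin{equation}\label{order}
T^W(x,h)<t\iff h<L^W_t(x).
\end{equation}
So $\{T^W<t\}$ is the region under the graph of $L^W_t$, and its area is $t$. Moreover $T^W(x,\cdot)$ is strictly increasing. A local time grows only at the current position, hence
\begin{equation}\label{position}
|X_{T^X(x,h)}-x|\le1,\qquad Y_{T^Y(x,h)}=x.
\end{equation}

For an interval $I$, let $\kG_I$ be the $\sigma$-field generated by the maps $\Lambda^Y_{x,y}$ with $x,y\in I$. By \eqref{order}, $\Lambda^Y_{y,x}$ is a generalized inverse of $\Lambda^Y_{x,y}$, so the maps with $x\le y$ already generate $\kG_I$. By (Y2), these $\sigma$-fields are then independent for intervals with disjoint interiors. For $0\le x\le y$, the map $\Lambda^Y_{x,y}$ is nondecreasing and $\E\Lambda^Y_{x,y}(h)=h$. Therefore
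\begin{equation}\label{isom}
\E\big|\Lambda^Y_{x,y}(h)-\Lambda^Y_{x,y}(h')\big|=|h-h'|.
\end{equation}
Finally, for fixed $h$ and fixed $x\le y\le z$ with $y\ge0$,
\begin{equation}\label{flow}
\Lambda^Y_{x,z}(h)=\Lambda^Y_{y,z}\big(\Lambda^Y_{x,y}(h)\big)\quad\text{almost surely}.
\end{equation}
Indeed, put $g=\Lambda^Y_{x,y}(h)$. The left-hand side lies between $\Lambda^Y_{y,z}(g-)$, read as $0$ if $g=0$, and $\Lambda^Y_{y,z}(g)$. Given $g$, both bounds have mean $g$.

\subsection{An auxiliary Markov chain}
The representation in this subsection is due to T\'oth \cite{T}. Suppose that the walk is at $y$, and that its departures from $y$ to the right outnumber those to the left by $k$. Then $L^X(y-1)-L^X(y)=\operatorname{sgn}(y)-2k$. Let $D_y$, $y\in\Z$, be independent nearest neighbour chains on $\Z$, started from $0$, such that $D_y$ jumps from $k$ to $k+1$ with probability $p(\operatorname{sgn}(y)-2k)$. We may construct $X$ by sending the $j$-th departure from $y$ to the right exactly when the $j$-th step of $D_y$ is upward.

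For $y\ge1$ and $m\ge1$, let $\Phi_y(m)$ be the number of upward steps of $D_y$ before its $m$-th downward step, and let $\Phi_y(0)=0$. The $\Phi_y$ are i.i.d.\ nondecreasing maps from $\N=\{0,1,\dots\}$ to itself. Set
$$\eta(m):=\Phi_1(m)-m,\qquad d(m):=\E\,\eta(m).$$
Since $\eta(m)$ is the value of $D_1$ just after its $m$-th downward step, $\eta$ is a Markov chain.

\begin{lem}\label{lemurn}
\begin{enumerate}
\item[(i)] For all $m$, $\E e^{c|\eta(m)|}\le C$ and $|d(m)|\le Ce^{-cm}$.
\item[(ii)] If $0,m_1,\dots,m_K$ are at mutual distances at least $R>0$, then the law of $(\eta(m_1),\dots,\eta(m_K))$ is within $CKe^{-cR}$ of $\rho^{\otimes K}$ in total variation.
\item[(iii)] If $m<m'$, then $\pp[\eta(m)\ne\eta(m')]\ge c$.
\end{enumerate}
The first bound in {\rm(i)} also holds if $D_1$ is replaced by $D_0$ or $-D_0$.
\end{lem}
\begin{proof}
From $k$ the chain $\eta$ jumps to $k+J-1$, where $J$ is the number of consecutive upward steps of $D_1$ starting from $k$. Its kernel $Q$ is irreducible and aperiodic. Its invariant measure at $k$ is proportional to the stationary rate of the jumps $k+1\to k$ of $D_1$, and detailed balance shows that this is $\rho$.

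There are $k_0\ge1$ and $q<1/2$ such that $D_1$ goes up with probability at most $q$ on $[k_0,\infty)$, and at least $1-q$ on $(-\infty,-k_0]$. For $k\ge k_0$, $J$ is dominated by a geometric variable of mean $q/(1-q)<1$. For $k\le-k_0-M$, it dominates the minimum of $M$ and a geometric variable of mean $(1-q)/q$. This minimum has mean larger than $1$ if $M$ is large. Also $(k+J)_+$ has an exponential tail, uniformly in $k\le k_0$. Hence for small $\gamma>0$, the function $f(k)=e^{\gamma|k|}$ satisfies $Qf\le(1-c)f+C$. Iterating gives the first bound in (i). This argument applies equally to $\pm D_0$.

The geometric ergodic theorem \cite[Theorem 15.0.1]{MT} now yields
$$\sum_{k'}f(k')\,|Q^m(k,k')-\rho(k')|\le Cf(k)e^{-cm}.$$
As $\rho$ is centred, this completes (i). Conditioning successively at the times $m_i$ gives (ii). For (iii), fix $M$ such that $|\eta(m'-1)|\le M$ with probability at least $1/2$, uniformly in $m'$. On this event, and given the past, $\eta(m')$ takes each of the values $\eta(m'-1)$ and $\eta(m'-1)-1$ with probability at least $c$. One of these values differs from $\eta(m)$.
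\end{proof}

\subsection{Some elementary properties of the lines}
For integers $0\le x\le y$, set $F_{x,y}:=\Phi_y\circ\dots\circ\Phi_{x+1}$, with $F_{x,x}$ the identity. We call $y\mapsto F_{x,y}(m)$ the \emph{line} started from height $m$ at $x$. Lines do not cross, and they are absorbed at $0$.

\begin{lem}\label{lemlines}
Let $0\le m<m'$, $Z_y:=F_{0,y}(m)$ and $Z'_y:=F_{0,y}(m')$. For all $u>0$ and all integers $r\ge1$:
\begin{enumerate}
\item[(i)] $S:=\sum_{y\ge0}|d(Z_y)|$ satisfies $\pp[S>u]\le Ce^{-cu}$, and $\E|Z'_r-Z_r|\le m'-m+C$;
\item[(ii)] $\pp\big[\max_{y\le r}|Z_y-m|\ge u\sqrt r\,\big]\le Ce^{-cu}$;
\item[(iii)] $\pp[Z'_r\ne Z_r]\le C(m'-m)/\sqrt r$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Choose $\gamma>0$ with $|d(k)|\le Ce^{-\gamma k}$. For integers $j$ we have $e^{-\gamma j}\ge1-\gamma j+c1_{\{j\ne0\}}$. Lemma \ref{lemurn}(i) and (iii) then give $k_1\ge1$ such that
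$$\E\big[e^{-\gamma Z_{y+1}}-e^{-\gamma Z_y}\mid Z_y=k\big]\ge ce^{-\gamma k}\quad\text{for }k\ge k_1.$$
From each of the states $1,\dots,k_1-1$ the line jumps to $0$ with positive probability. So the expected time spent in these states is bounded. Since $0\le e^{-\gamma Z_y}\le1$ and $d(0)=0$, summing over $y$ gives $\E S\le C$, uniformly in $m$. As $d$ is bounded, the Markov property gives $\pp[S>u+C]\le\pp[S>u]/2$, whence the tail bound. The last claim follows because $Z'_r\ge Z_r$ and $|\E Z_r-m|\le\E S$.

(ii) The process $Z_y-m-\sum_{i<y}d(Z_i)$ is a martingale. Its increments $\Delta$ satisfy $\E[e^{\theta\Delta}\mid\text{past}]\le e^{C\theta^2}$ for $|\theta|\le c$. Apply Doob's inequality with $\theta=\pm c/\sqrt r$, and use (i) for the drift.

(iii) Let $G:=Z'-Z\ge0$ and $R:=\lceil\sqrt r\rceil$. By (i), $G$ is a martingale plus a drift whose total variation has mean at most $C$. Optional stopping gives $\pp[\sup G>R]\le(m'-m+C)/R$. Define a concave function $\varphi$ by $\varphi(0)=0$ and $\varphi'(g)=(R+1-g)_+$. For $g,g'\in\N$,
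$$\varphi(g')\le\varphi(g)+\varphi'(g)(g'-g)-\tfrac12 1_{\{g\le R,\ g'\ne g\}}.$$
By Lemma \ref{lemurn}(iii), $G$ moves with conditional probability at least $c$ whenever it is positive. Summing over $y$, we get
$$c\,\E\,\#\{y:0<G_y\le R\}\le\varphi(m'-m)+C(R+1)\le CR(m'-m).$$
If $G_r>0$ and $\sup G\le R$, then this cardinality is at least $r$. Markov's inequality concludes the proof.
\end{proof}

An \emph{excursion to the right of $x$} starts with a jump $x\to x+1$ and ends at the next visit to $x$.

\begin{lem}\label{lemsand}
Almost surely $X$ crosses every edge infinitely often. For integers $0\le x\le y$, for $t\ge0$ and $m=\fl{L^X_t(x)/2}$,
$$2F_{x,y}(m)\le L^X_t(y)\le2F_{x,y}(m+1).$$
The first inequality is an equality if $t$ is an integer and $X_t\le x$.
\end{lem}
\begin{proof}
Let $N_n(y)$ be the number of jumps $y\to y+1$ up to time $n$. Let $y\ge1$. If $X_n<y$, the walk has left $y$ leftward $N_n(y-1)$ times, and its last departure from $y$, if any, was leftward. So $N_n(y)=\Phi_y(N_n(y-1))$, which proves the last claim. If $X_n\ge y$, there were $N_n(y-1)-1$ leftward departures, so $N_n(y)\le\Phi_y(N_n(y-1))$.

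By Lemma \ref{lemlines}(iii) every line is eventually absorbed. Hence all excursions to the right of $0$ are finite, and by symmetry so are those to the left. Each $D_y$ makes infinitely many steps in both directions, so every edge is crossed infinitely often. The two inequalities follow by comparing $t$ with the ends of the $m$-th and $(m+1)$-th excursions to the right of $x$.
\end{proof}

\subsection{Coupling over one block}
Put $\Gamma_{x,y}(m):=\frac12\Lambda^Y_{x,y}(2m)$ for real $m\ge0$ and $0\le x\le y$. These curves are absorbed Brownian motions whose variance is that of $\rho$. We cut the half-line at the squares, and set for $j\ge1$
$$F_j:=F_{j^2,(j+1)^2},\qquad\Gamma_j:=\Gamma_{j^2,(j+1)^2},\qquad R_j:=\sqrt j\,\log^2(j+1).$$
Set also $\delta_j(k):=\E F_j(k)-k$.

\begin{lem}\label{lemblock}
Let $K\le2j^3$. Let $U_1,\dots,U_K$ be positive integers and $V_1,\dots,V_K$ positive reals. Assume that $0,U_1,\dots,U_K$ are at mutual distances at least $R_j$, and likewise for $0,V_1,\dots,V_K$. Then $|\delta_j(U_k)|\le Cj^{-2}$ for all $k$. Moreover $F_j$ and $\Gamma_j$ can be coupled so that the variables
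$$\xi_k:=\big(F_j(U_k)-U_k\big)-\big(\Gamma_j(V_k)-V_k\big)$$
satisfy $\E\xi_k^2\le C\log^2(j+1)$. In any coupling, $\E\xi_k=\delta_j(U_k)$.
\end{lem}
\begin{proof}
The block has length $b=2j+1$. By Lemma \ref{lemlines}(ii), the line from $U_k$ stays above $R_j/2$ throughout the block, except with probability $Ce^{-c\log^2(j+1)}$. With Lemma \ref{lemurn}(i) this gives the bound on $\delta_j(U_k)$. The last claim holds because $\E\Gamma_j(V_k)=V_k$.

Take $K$ independent pairs, each made of a random walk with step law $\rho$ and a Brownian motion with the same variance. By \cite{KMT} we can arrange that, in each pair, the difference at time $b$ has $L^2$ norm at most $C\log(b+1)$. Let $A$ be the event that none of these $2K$ paths moves by more than $R_j/4$ before time $b$. Then $\pp[A^c]\le CKe^{-c\log^2(j+1)}$.

By (Y2), the continuous curves from $V_1,\dots,V_K$ can be built so that on $A$ their increments are those of the Brownian motions. Next, as long as the $K$ discrete lines have moved by at most $R_j/4$, they are $R_j/2$ apart from each other and from $0$. Apply Lemma \ref{lemurn}(ii) at each site. The lines can then be built so that on $A$ their increments are those of the walks, except with probability $CbKe^{-cR_j}$. We complete the two families of curves into the maps $F_j$ and $\Gamma_j$ using regular conditional distributions.

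The exceptional events have total probability at most $Cj^{-20}$, and $\E\xi_k^4\le Cj^2$ by Lemma \ref{lemlines}(ii). The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\noindent The kernels used in this proof can be chosen measurably in $(U_k,V_k)_{k\le K}$. So the lemma also applies conditionally, with random starting points.

\subsection{Coupling over all blocks}
\begin{prop}\label{propflow}
The sequences $(F_j)_{j\ge1}$ and $(\Gamma_j)_{j\ge1}$ can be coupled so that, for all integers $1\le i\le J$ and $0\le m\le i^2$,
$$\E\big|F_{i^2,J^2}(m)-\Gamma_{i^2,J^2}(m)\big|\le C\sqrt J\log^3(J+1).$$
\end{prop}
\noindent By \eqref{flow}, $\Gamma_{i^2,J^2}(m)=\Gamma_{J-1}\circ\dots\circ\Gamma_i(m)$ almost surely, so the statement involves only these two sequences.
\begin{proof}
\textit{Construction.} The pairs $(i,m)$ with $i\ge1$ and $0\le m\le i^2$ are called labels. We group them into clusters, each with a position $(U,V)\in\N\times[0,\infty)$. There is also a ground cluster at $(0,0)$, initially empty, which is declared larger than any other cluster. Stage $j\ge1$ consists of four steps.
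\begin{enumerate}
\item Add each label $(j,m)$ as a new cluster at $(m,m)$.
\item Move every cluster with $|U-V|>R_j$ to $(U,U)$.
\item As long as two clusters have first coordinates within $3R_j$ of each other, merge them. The union takes the position of the larger one. Choices and ties are settled by a fixed rule.
\item Given the past, sample $(F_j,\Gamma_j)$ from the coupling of Lemma \ref{lemblock}, applied to the positions of the clusters other than the ground. Move each cluster from $(U,V)$ to $(F_j(U),\Gamma_j(V))$.
\end{enumerate}
There are at most $2j^3$ labels at stage $j$. After step (3) every cluster has $|U-V|\le R_j$, and the first coordinates are more than $3R_j$ apart. So the lemma does apply. Given the past, each of $F_j$ and $\Gamma_j$ has its prescribed law. We have therefore defined a coupling of the two sequences. The ground cluster never moves.

Step (3) is the union-by-size rule of computer science, and its usual property holds. Say that a label \emph{jumps} when its cluster takes the position of another one. At each jump, either the size of its cluster at least doubles or it joins the ground. Fix a label $(i,m)$, and let $\nu_j$ be its number of jumps at stage $j$. Then
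\begin{equation}\label{jumps}
\sum_{j=i}^J\nu_j\le C\log(J+1).
\end{equation}
A jump at stage $j$ changes each coordinate by at most $5R_j$.

\vspace{0.2cm}\noindent\textit{Cost of step (2).} Let $(U_j^-,V_j^-)$ and $(U_j,V_j)$ be the positions of our label after steps (1) and (3) of stage $j$. Put $\Delta_j^-:=U_j^--V_j^-$ and $\Delta_j:=U_j-V_j$. The displacement in step (2) is $r_j:=|\Delta_j^-|1_{\{|\Delta_j^-|>R_j\}}$, and $r_i=0$. Since $|\Delta_j|\le R_j$, Lemma \ref{lemblock} gives
$$\E(\Delta_{j+1}^-)^2\le\E\Delta_j^2+C\log^2(j+1).$$
On the other hand $\Delta_j^2\le(\Delta_j^-)^21_{\{|\Delta_j^-|\le R_j\}}+R_j^2\nu_j$. It follows that
$$R_jr_j\le(\Delta_j^-)^2-\Delta_j^2+R_j^2\nu_j.$$
As $R_j$ is increasing, we obtain for $j>i$
$$\E r_j\le\frac{\E\Delta_{j-1}^2}{R_{j-1}}-\frac{\E\Delta_j^2}{R_j}+\frac C{\sqrt j}+R_j\,\E\nu_j.$$
We sum over $j$ and use \eqref{jumps}:
\begin{equation}\label{cost}
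\sum_{j=i}^J\E\big[r_j+5R_j\nu_j\big]\le C\sqrt J\log^3(J+1).
\end{equation}

\vspace{0.2cm}\noindent\textit{Comparison with the true curves.} Let $Z_j:=F_{i^2,j^2}(m)$ and $\widetilde Z_j:=\Gamma_{i^2,j^2}(m)$. Both $\widetilde Z_j$ and $V_j$ are known before step (4) of stage $j$. So \eqref{isom} gives
$$\E|\widetilde Z_{j+1}-V_{j+1}^-|=\E|\widetilde Z_j-V_j|.$$
In the same way, since $F_j$ is monotone,
$$\E|Z_{j+1}-U_{j+1}^-|\le\E|Z_j-U_j|+\E|\delta_j(Z_j)|+\E|\delta_j(U_j)|.$$
Here $|\delta_j(U_j)|\le Cj^{-2}$ by Lemma \ref{lemblock}, since $\delta_j(0)=0$. Also $\sum_j\E|\delta_j(Z_j)|\le C$, by the Markov property and Lemma \ref{lemlines}(i). Both $|U_j-U_j^-|$ and $|V_j-V_j^-|$ are at most $r_j+5R_j\nu_j$, and $Z_i=\widetilde Z_i=U_i^-=V_i^-$. Thus \eqref{cost} bounds $\E|Z_J-U_J|$ and $\E|\widetilde Z_J-V_J|$ by $C\sqrt J\log^3(J+1)$. Since $|U_J-V_J|\le R_J$, the proposition follows.
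\end{proof}

\subsection{End of the proof}\label{secend}
We now couple the two processes, starting from $Y$. Given $(\Gamma_j)$, sample $(F_j)$ as in Proposition \ref{propflow}. Then sample $(D_y)_{y\ge1}$ from its conditional law given $(F_j)$. With independent auxiliary randomness, perform the mirror construction of $(D_y)_{y\le-1}$. Let $D_0$ be independent of everything else.

Since $\kG_{(-\infty,0]}$ and $\kG_{[0,\infty)}$ are independent,
\begin{equation}\label{indep}
\sigma\big(\kG_{(-\infty,0]},(D_y)_{y\le0}\big)\ \text{ and }\ \sigma\big(\kG_{[0,\infty)},(D_y)_{y\ge1}\big)\ \text{ are independent}.
\end{equation}
In particular the $D_y$ are independent and have the correct laws. We let $X$ be the walk they define. The law of $(X,Y)$ is invariant under reflection.

Assume first that $0\le x\le y$, and put $m=\fl{h/2}$. By Lemma \ref{lemsand}, Lemma \ref{lemlines}(i) and \eqref{isom}, it suffices to compare $F_{\fl x,\fl y}(m)$ with $\Gamma_{x,y}(m)$. Let $i=\lceil\sqrt{x\vee N}\rceil$ and $J=\fl{\sqrt y}\le N$. Then $m\le i^2$, and both $i^2-x$ and $y-J^2$ lie in $[0,CN]$.

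If $J<i$, then $y-x\le CN$. Both variables are then within $C\sqrt N$ of $m$ in $L^1$, by Lemma \ref{lemlines}(ii) and (Y2). If $J\ge i$, write
$$F_{\fl x,\fl y}=F_{J^2,\fl y}\circ F_{i^2,J^2}\circ F_{\fl x,i^2}.$$
The three maps are independent. The outer two move any point by at most $C\sqrt N$ in mean. By Lemma \ref{lemlines}(i), the middle one increases mean distances by at most $C$. So $\E|F_{\fl x,\fl y}(m)-F_{i^2,J^2}(m)|\le C\sqrt N$. The same bound holds for $\Gamma$, by \eqref{isom} and \eqref{flow}. Proposition \ref{propflow} concludes this case.

The case $y\le x<0$ is treated in the same way with the mirror maps. There remains the case $y<x=0$, where $L^X(0)$ refers to the edge $\{0,1\}$. At time $T^X(0,h)$ the edge $\{-1,0\}$ has been crossed $2m'$ times, where $m'$ is the number of downward steps of $D_0$ before its $(m+1)$-th upward step. This variable is independent of $(D_y)_{y\le-1}$, and $\E|m'-m|\le C$ by Lemma \ref{lemurn}. By Lemma \ref{lemlines}(i), replacing $m'$ by $m$ costs at most $C$, and we finish as before. \hfill$\square$

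\section{Proof of Corollary \ref{corT}}\label{secT}

\subsection{A priori bounds on the local times}
The first lemma will also be used in Section \ref{secmain}.
\begin{lem}\label{lembubble}
For every integer $\tau\ge1$ there are positive integers $g\le C\tau^{1/3}$ and $w\in[\tau^{2/3},C\tau^{2/3}]$ with the following property. For every $m\ge0$, with probability at least $1/2$,
\begin{equation}\label{bubble}
F_{0,w}(m+g)=F_{0,w}(m)\quad\text{and}\quad\sum_{y=0}^w\big(F_{0,y}(m+g)-F_{0,y}(m)\big)>\tau.
\end{equation}
\end{lem}
\begin{proof}
Take $g=\lceil A\tau^{1/3}\rceil$ and $w=Ag^2$, with $A$ a large integer. By Lemma \ref{lemlines}(iii), the first condition has probability at least $3/4$. By Lemma \ref{lemlines}(ii), there is a small constant $c_0$ such that, with probability at least $3/4$, both lines move by at most $g/4$ during their first $\fl{c_0g^2}$ steps. The sum is then at least $c_0g^3/2$, which exceeds $\tau$ for large $A$.
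\end{proof}

\begin{lem}\label{lembox}
For $W\in\{X,Y\}$, $n\ge1$, $x\in\Z$ and $u>0$,
$$\pp\Big[\sup_{t\le n}|W_t|>un^{2/3}\Big]\le Ce^{-cu},\qquad\pp\big[L^W_n(x)>un^{1/3}\big]\le Ce^{-cu}.$$
\end{lem}
\begin{proof}
By symmetry we consider only the positive half-line. Apply Lemma \ref{lembubble} with $\tau=n$ and $m=0$. Suppose that the line from height $g$ at $kw$ is absorbed by $(k+1)w$ and has area larger than $n$. Then the $g$-th excursion to the right of $kw$ ends after time $n$, and by its end the walk has not passed $(k+1)w$. These events are independent for $k=0,1,\dots$, and each has probability at least $1/2$. This proves the first bound for $X$. For $Y$ we argue in the same way with $g=n^{1/3}$ and $w=n^{2/3}$. By scaling, the corresponding events have a fixed positive probability.

For the second bound let $u\ge8$ and $m=\fl{un^{1/3}/2}$. If $L^X_n(x)\ge2m$, then $\sum_{y\ge x}F_{x,y}(m)\le n$ by Lemma \ref{lemsand}. So this line must reach a height at most $n^{1/3}\le m/2$ within $n^{2/3}$ steps, and Lemma \ref{lemlines}(ii) applies. The proof for $Y$ is identical.
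\end{proof}

From now on $N:=2\lceil n^{1/3}\log^2n\rceil$. Let $\kE_n$ be the event that the following two properties hold for both $W=X$ and $W=Y$.
\begin{enumerate}
\item[(a)] The profile $L^W_n$ vanishes outside $(-N^2,N^2)$ and is everywhere less than $N$.
\item[(b)] For all $t\le n$, and all $x,y$ which are both negative or both nonnegative,
$$|L^W_t(x)-L^W_t(y)|\le(1+|x-y|)^{1/2}\log^2n.$$
\end{enumerate}

\begin{lem}\label{lemE}
For all $n\ge2$, $\pp[\kE_n^c]\le C/n$.
\end{lem}
\begin{proof}
We may take $n$ large and work on the positive half-line. By Lemma \ref{lembox} and a union bound, we may assume that both profiles vanish beyond $N^2-1$ and are at most $N/2$ at all integers. Use next Lemma \ref{lemlines}(ii), its Brownian analogue and a union bound. We may then assume that, for all integers $0\le x\le N^2$, $1\le r\le N^2$ and $0\le m\le N$,
$$|F_{x,\fl y}(m)-m|\vee|\Lambda^Y_{x,y}(m)-m|\le\tfrac1{20}\sqrt r\log^2n\quad\text{for }x\le y\le x+r.$$
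Let $t\le n$ and $0\le x\le y\le N^2$. On $[\fl x,\infty)$ the profile $L^W_t$ lies between two of these curves, started at $\fl x$ from consecutive integer heights and multiplied by $2$ if $W=X$. This is Lemma \ref{lemsand} for $X$, and monotonicity in time for $Y$. Hence
$$|L^W_t(x)-L^W_t(y)|\le2+\tfrac15(y-x+2)^{1/2}\log^2n.$$
This gives (b), and the bound in (a) at non-integer points.
\end{proof}

\subsection{Comparison of the inverse local times}
The double integral in Corollary \ref{corT} is at most $2n^2$, so $\kE_n^c$ contributes at most $Cn$. On $\kE_n$ the integrand vanishes outside $(-N^2,N^2)\times[0,N]$. By symmetry it suffices to integrate over $x<0$.

Fix $z=(x,h)\in(-N^2,0)\times[0,N]$ and set $H^W:=N\wedge\Lambda^W_{x,0}(h)$. Note that $H^X$ is an even integer. For $y\le0$ put $\theta^W_z(y):=N\wedge\Lambda^W_{x,y}(h)$, and for $y>0$ put
$$\theta^X_z(y):=2F_{0,\fl y}(H^X/2),\qquad\theta^Y_z(y):=\Lambda^Y_{0,y}(H^Y).$$
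We claim that, almost surely on $\kE_n$,
\begin{equation}\label{trunc}
L^W_{T^W(z)\wedge n}(y)\le\theta^W_z(y)\le L^W_{T^W(z)}(y).
\end{equation}
For $y\le0$ this follows from (a). Let $y>0$. If $\Lambda^W_{x,0}(h)\le N$, the second inequality is an equality, by Lemma \ref{lemsand} and \eqref{flow}. Otherwise $\theta^W_z(y)$ is the local time at $y$ at a moment when the local time at $0$ equals $N$. This moment lies between $n$ and $T^W(z)$, which proves the claim.

From \eqref{trunc} and (a) we get $T^W(z)\wedge n=n\wedge\int_{-N^2}^{N^2}\theta^W_z(y)\,dy$. Hence, on $\kE_n$,
$$\big|T^X(z)\wedge n-T^Y(z)\wedge n\big|\le\int_{-N^2}^{N^2}|\theta^X_z(y)-\theta^Y_z(y)|\,dy.$$
Since $N^{11/2}\log^3N\le Cn^{11/6}\log^{14}n$, it is enough to prove that for all $x\in(-N^2,0)$ and $|y|<N^2$,
\begin{equation}\label{three}
\int_0^N\E\big|\theta^X_{(x,h)}(y)-\theta^Y_{(x,h)}(y)\big|\,dh\le CN^{3/2}\log^3N.
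\end{equation}

If $y\le x$, this is Theorem \ref{theoRK}.

Let $x<y\le0$. Consider the set of $(h,h')\in[0,N]^2$ such that $T^X$ and $T^Y$ put the points $(x,h)$ and $(y,h')$ in opposite orders. Ties form a null set, because $T^W(y,\cdot)$ is strictly increasing. Computing the area of our set in two ways with \eqref{order}, we get
$$\int_0^N\big|N\wedge\Lambda^X_{x,y}(h)-N\wedge\Lambda^Y_{x,y}(h)\big|\,dh=\int_0^N\big|N\wedge\Lambda^X_{y,x}(h')-N\wedge\Lambda^Y_{y,x}(h')\big|\,dh'.$$
Theorem \ref{theoRK} applies to the right-hand side and gives \eqref{three}.

Finally let $y>0$. The pair $(H^X,H^Y)$ is measurable with respect to the first $\sigma$-field in \eqref{indep}. Condition on this $\sigma$-field, and apply Theorem \ref{theoRK} at the height $H^X$, together with Lemmas \ref{lemsand} and \ref{lemlines}(i). Then use \eqref{isom}. We obtain
$$\E|\theta^X_z(y)-\theta^Y_z(y)|\le C\sqrt N\log^3N+\E|H^X-H^Y|.$$
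The integral of the last term over $h$ is the left-hand side of \eqref{three} for $y=0$, which we have already bounded. \hfill$\square$

\section{Proof of Theorem \ref{theomain}}\label{secmain}

\subsection{The modulus of continuity of the walk}
For $W\in\{X,Y\}$, set
$$\omega_W(n,\tau):=\sup\{|W_t-W_s| : s,t\le n,\ |t-s|\le\tau\}.$$
Tightness was deduced from the merging of Ray--Knight curves in \cite{KP,KMMP}. We need a quantitative form of this idea.

\begin{prop}\label{propmod}
For all integers $1\le\tau\le n$ and all $u>0$,
$$\pp\big[\omega_X(n,\tau)>u\tau^{2/3}\big]\le C\,\frac n\tau\,e^{-cu}.$$
\end{prop}
\begin{proof}
We may assume that $u$ is large. Take $g$ and $w$ from Lemma \ref{lembubble}. The supremum defining $\omega_X$ is attained at integer times. So on the event in question, the walk crosses in at most $\tau$ steps an interval of length at least $u\tau^{2/3}/2$ contained in one half-line. By symmetry we consider the positive one. The interval contains $[x,x+(k+1)w+1]$ for some $x\in w\N$, where $k\ge cu$ is a fixed integer. Put $y_i:=x+iw$.

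The crossing takes place during the $m$-th excursion to the right of $x$, for some $1\le m\le L^X_n(x)$. Fix $x$ and $m$, and let $s_0$ and $t_0$ be the beginning and the end of this excursion. By Lemma \ref{lemsand}, the profiles at these times are $2Z$ and $2Z'$ on $[x,\infty)$, where
$$Z_y:=F_{x,y}(m-1),\qquad Z'_y:=F_{x,y}(m).$$
A crossing forces $Z_{y_1}\ne Z'_{y_1}$. This has probability at most $C/\sqrt w$, by Lemma \ref{lemlines}(iii).

\vspace{0.2cm}\noindent\textit{Crossings to the right.} In this case the walk reaches $y_{k+1}+1$ by time $s_0+\tau$. For $1\le i\le k$, let $A_i$ be the event that the lines from heights $Z_{y_i}$ and $Z_{y_i}+g$ at $y_i$ satisfy \eqref{bubble}, shifted to $[y_i,y_{i+1}]$. Let $t$ be the end of the $(Z_{y_i}+g)$-th excursion to the right of $y_i$. On $A_i$, Lemma \ref{lemsand} gives $t-s_0>\tau$ and $L^X_t(y_{i+1})=L^X_{s_0}(y_{i+1})$. The walk therefore does not pass $y_{i+1}$ during $[s_0,s_0+\tau]$. So a crossing to the right requires that none of the $A_i$ occurs.

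\vspace{0.2cm}\noindent\textit{Crossings to the left.} In this case the walk visits $y_{k+1}+1$ during $[t_0-\tau,t_0]$. If $Z'_{y_i}\ge g$, let $A'_i$ be the event that the lines from heights $Z'_{y_i}-g$ and $Z'_{y_i}$ at $y_i$ satisfy the shifted condition \eqref{bubble}. If $Z'_{y_i}<g$, let $A'_i$ be the event $Z'_{y_{i+1}}=0$.

In the first case, let $t$ be the end of the $(Z'_{y_i}-g)$-th excursion to the right of $y_i$, with $t=0$ if this index is $0$. On $A_i'$ we have $t_0-t>\tau$ and $L^X_t(y_{i+1})=L^X_{t_0}(y_{i+1})$. In the second case, on $A'_i$ we have $L^X_{t_0}(y_{i+1})=0$. In both cases the edge $\{y_{i+1},y_{i+1}+1\}$ is not crossed during $[t_0-\tau,t_0]$. So a crossing to the left requires that none of the $A'_i$ occurs.

\vspace{0.2cm}\noindent\textit{Union bound.} The events $A_i$ and $A'_i$ are determined by $(\Phi_y)_{y\le y_{i+1}}$. Given $(\Phi_y)_{y\le y_i}$, each has probability at least $1/2$, by Lemma \ref{lembubble}. When $Z'_{y_i}<g$ we use that lemma with $m=0$, together with monotonicity. Hence for fixed $(x,m)$ a crossing has probability at most $C2^{-k}/\sqrt w$. By Lemma \ref{lembox}, we may restrict to $x\le un^{2/3}$ and then, for each such $x\in w\N$, to $m\le un^{1/3}$. The total probability is at most
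$$C\Big(1+\frac{un^{2/3}}w\Big)\Big(e^{-cu}+\frac{un^{1/3}}{\sqrt w}\,2^{-k}\Big)\le Cu^2\,\frac n\tau\,e^{-cu}.$$
Decreasing $c$ removes the factor $u^2$.
\end{proof}

\subsection{From inverse local times to paths}
Let $\tau:=\lceil\lambda^3n^{11/12}\log^7n\rceil$. For large $n$ we have $2\tau\le n$, uniformly in $\lambda\le n^{1/40}$. For bounded $n$ there is nothing to prove. Set
$$\mathcal B:=\big\{z\in\R\times[0,\infty) : |T^X(z)\wedge2n-T^Y(z)\wedge2n|\ge\tau\big\}.$$
By Corollary \ref{corT} and Markov's inequality, $\mathcal B$ has area less than $\tau$ with probability at least $1-C\lambda^{-6}$. We work on this event.

\vspace{0.2cm}\noindent\textit{Local times.} Let $t\le n$. The region under $L^Y_t$ but not under $L^X_t$ is $\{T^Y<t\le T^X\}$. It is contained in $\mathcal B\cup\{t-\tau\le T^Y<t\}$, so its area is at most $2\tau$. Both profiles have integral $t$, hence
$$\int_\R|L^X_t(y)-L^Y_t(y)|\,dy\le4\tau.$$
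Average this over $[x,x+\tau^{2/3}]$ if $x\ge0$, and over $[x-\tau^{2/3},x]$ if $x<0$. On $\kE_n$, property (b) gives
$$|L^X_t(x)-L^Y_t(x)|\le C\tau^{1/3}\log^2n\le C\lambda n^{11/36}\log^7n.$$
With Lemma \ref{lemE}, this proves the second estimate of the theorem.

\vspace{0.2cm}\noindent\textit{Paths.} Let $t\le n$. The set $\{t<T^Y<t+\tau\}$ has area $\tau$, so it contains a point $z\notin\mathcal B$. Then $T^X(z)\wedge2n<t+2\tau\le2n$, and thus $t-\tau<T^X(z)<t+2\tau$. By \eqref{position},
\begin{equation}\label{final}
\sup_{t\le n}|X_t-Y_t|\le1+\omega_X(2n,2\tau)+\omega_Y(2n,\tau).
\end{equation}
Proposition \ref{propmod} with $u=\log^2n$ shows that $\omega_X(2n,2\tau)\le C\tau^{2/3}\log^2n$, except with probability $C/n$.

To get the same bound for $Y$, first use \eqref{final} with $\lambda=\log n$. Then $\tau/n\to0$, so $n^{-2/3}\omega_Y(2n,\tau)\to0$ in probability, by scaling and continuity of $Y$. Hence $(n^{-2/3}X_{nt})_{t\le1}$ converges in law to $(Y_t)_{t\le1}$. Passing to the limit in Proposition \ref{propmod} gives, for rational $\delta\in(0,1]$,
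$$\pp\big[\omega_Y(1,\delta)>u\delta^{2/3}\big]\le C\delta^{-1}e^{-cu}.$$
By scaling, Proposition \ref{propmod} therefore holds for $Y$ as well.

We return to a general $\lambda$. Outside a further event of probability $C/n$, the right-hand side of \eqref{final} is at most
$$C\tau^{2/3}\log^2n\le C\lambda^2n^{11/18}\log^7n.$$
This is the first estimate. For the almost sure bounds, take $n=2^k$ and $\lambda=\log n$, and apply the Borel--Cantelli lemma. \hfill$\square$

\section{Proof of Corollary \ref{corLIL}}\label{secLIL}

Let $\kappa:=2|a_1'|^3/27$. By Theorem \ref{theomain} and the definition of $Y$, it suffices to prove that, when $\sigma=1$,
\begin{equation}\label{LILY}
\limsup_{t\to\infty}\frac{Y_t}{t^{2/3}(\log\log t)^{1/3}}=\kappa^{-1/3}\quad\text{almost surely}.
\end{equation}
Dumaz \cite[Proposition 4.1]{Du} proved the analogue of \eqref{LILY} for the stationary version of the motion. She noted that her proof can be adapted to zero initial local time, with the constant above. For completeness we give this adaptation, which follows her argument. It uses the following estimate for a standard Brownian motion $B$ (see \cite[Proposition 2.2]{Du}):
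\begin{equation}\label{ball}
\log\pp\Big[\int_0^1|B_s|\,ds\le\eps\Big]\sim-\kappa\eps^{-2}\quad\text{as }\eps\to0.
\end{equation}
Fix $r>0$. By (Y1) and (Y2), the profile at time $T^Y(r,0)$ vanishes on $[r,\infty)$. On $[0,r]$, read from right to left, it is a reflected Brownian motion started from $0$.

\vspace{0.2cm}\noindent\textit{Upper bound.} If $Y$ exceeds $r$ before time $t$, then $T^Y(r,0)\le t$, and so $\int_0^r\Lambda^Y_{r,y}(0)\,dy\le t$. By \eqref{ball}, this has probability $\exp(-(\kappa+o(1))r^3/t^2)$ as $r^3/t^2\to\infty$. The Borel--Cantelli lemma along $t=a^k$, with $a\downarrow1$, gives the upper bound.

\vspace{0.2cm}\noindent\textit{Lower bound.} Fix $\delta>0$. For $k\ge2$, set
$$r_k:=k^k,\qquad s_k:=r_k-r_{k-1},\qquad\eps_k:=\Big(\frac{(1+\delta)\kappa}{\log k}\Big)^{1/2},\qquad h_k:=(\eps_ks_k)^{1/2}.$$
Consider the events
\begin{align*}
A_k&:=\Big\{\int_{r_{k-1}}^{r_k}\Lambda^Y_{r_k,y}(0)\,dy\le\eps_ks_k^{3/2},\quad\Lambda^Y_{r_k,r_{k-1}}(0)\le h_k\Big\},\\
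B_k&:=\Big\{\int_{-\infty}^{r_{k-1}}\Lambda^Y_{r_{k-1},y}(h_k)\,dy\le\delta\eps_ks_k^{3/2}\Big\}.
\end{align*}
Under a centred Gaussian measure, a symmetric convex set and a symmetric slab are positively correlated \cite{Si}. With \eqref{ball} this gives
$$\pp[A_k]\ge\pp\Big[\int_0^1|B_s|\,ds\le\eps_k\Big]\,\pp\big[|B_1|\le\eps_k^{1/2}\big]=k^{-1/(1+\delta)+o(1)}.$$
So $\sum_k\pp[A_k]=\infty$. Since $r_{k-1}=o(h_k^2)$, scaling shows that the integrals in $B_k$, divided by $h_k^3$, form a tight sequence. As $h_k^3=o(\eps_ks_k^{3/2})$, we get $\pp[B_k]\to1$. Consequently the ratio of $\sum_{k\le K}\pp[A_k]1_{B_k}$ to $\sum_{k\le K}\pp[A_k]$ tends to $1$ in $L^1$. In particular $\sum_k\pp[A_k]1_{B_k}=\infty$ almost surely.

Now $B_k\in\kG_{(-\infty,r_{k-1}]}$, and $A_k\in\kG_{[r_{k-1},r_k]}$ is independent of that $\sigma$-field. By L\'evy's conditional Borel--Cantelli lemma, $A_k\cap B_k$ occurs infinitely often. On this event $T^Y(r_k,0)\le T^Y(r_{k-1},h_k)$, so the integral in $B_k$ bounds the time spent to the left of $r_{k-1}$ before $T^Y(r_k,0)$. Therefore
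$$T^Y(r_k,0)\le t_k:=(1+\delta)\eps_kr_k^{3/2}.$$
At time $T^Y(r_k,0)$ the process is at $r_k$, and these times tend to infinity. Moreover
$$\frac{r_k}{t_k^{2/3}(\log\log t_k)^{1/3}}\longrightarrow\frac{\kappa^{-1/3}}{1+\delta}.$$
Letting $\delta\to0$ proves \eqref{LILY}. \hfill$\square$

\begin{rem}
\emph{We do not claim that the exponents in Theorem \ref{theomain} are optimal. If the bound in Theorem \ref{theoRK} were improved to a power of $\log N$, with \eqref{indep} still valid, then Sections \ref{secT} and \ref{secmain} would give $n^{5/9+o(1)}$ for the paths. Our proof also relies on the independence of the chains $D_y$. It therefore says nothing about the original model of \cite{APP}, in which the repulsion acts through sites.}
\end{rem}

\end{document}
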